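\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{cor}[thm]{\textbf{Corollary}}
\newtheorem{lem}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pb}{\bar P}
\newcommand{\sent}{\mathit{sent}}
\newcommand{\other}{\mathit{other}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\size}{\mathit{size}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof that Fast Sparse Superposition Codes\\ are Reliable for $R<\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
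For the Gaussian channel, Joseph and Barron showed that sparse superposition codes with adaptive successive decoding have error probability exponentially small in the number of sections, at every rate below capacity. Here a short proof of their theorem is given. Auxiliary noise makes the Gaussian parts of the decoder's statistics exactly independent, and a symmetry argument removes that noise at the price of a factor of two. One elementary inequality then shows that the decoder can accept the same amount of power at every step. The rates, the mistake fraction and the error exponent of the original theorem are all recovered, and the prefactor in the error bound becomes logarithmic instead of polynomial in the section size.
\end{abstract}

\section{Introduction}

Reliable communication over the Gaussian channel, with feasible computation, is a central problem of information theory. Sparse superposition codes were proposed for it in \cite{JBls}, and Joseph and Barron \cite{JB} proved that a fast algorithm, the \emph{adaptive successive decoder}, decodes them at all rates below capacity. The present paper gives a simpler proof of their main result, \cite[Proposition 1]{JB}.

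A codeword in $\Rbb^n$, of average power $P$, is received after the addition of a noise vector $\varepsilon\sim N(0,I)$. Taking the noise variance to be $1$ loses no generality and makes $P$ the signal-to-noise ratio. Logarithms are natural, so the capacity is $\C=\frac12\log(1+P)$.

\subsection{Sparse Superposition Codes}

The dictionary $X$ is an $n\times N$ matrix of independent $N(0,1)$ entries. Its $N=LM$ columns $X_j$, called \emph{terms}, form $L$ sections of size $M\ge2$. A message picks one term from each section, so the rate is $R=(L\log M)/n$. Write $\sent$ for the set of chosen indices and $\other$ for the remaining ones.

Section $\ell$ is given power $P_{(\ell)}$ proportional to $e^{-2\C\ell/L}$, with total $P$. Equivalently,
\[
P_{(\ell)}=u_{\ell-1}-u_\ell,\qquad u_\ell=e^{2\C(1-\ell/L)},
\]
so the powers are the lengths of intervals that tile $[1,1+P]$. By the mean value theorem,
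\begin{equation}\label{eq:power}
\frac{2\C}{L}\le\frac{2\C}{L}\,u_\ell\le P_{(\ell)}\le\Pb,\qquad\text{where }\ \Pb=\frac{2\C(1+P)}{L}.
\end{equation}
Put $P_j=P_{(\ell)}$ for $j$ in section $\ell$, and $\beta_j=\sqrt{P_j}\,1_{\{j\in\sent\}}$. The received vector is $Y=X\beta+\varepsilon$. The message is fixed throughout, and probabilities average over the dictionary and the noise.

The decoder outputs a set of accepted terms. A section has an \emph{error} if exactly one of its terms is accepted and that term is wrong. It has an \emph{erasure} if the number accepted is not one. The section mistake rate is
\[
\hat\delta_{mis}=(2\cdot\#\text{errors}+\#\text{erasures})/L .
\]

\subsection{Intuition behind the proof}

Suppose the noise and the undecoded terms together have power $v$. The decoder's statistic for a remaining term $j$ should then behave like $\beta_j\sqrt{n/v}$ plus a standard normal. Two matters need proof.

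The first is that the normals may be treated as independent, although they are not. We add auxiliary noise that makes them so. On the remaining terms this noise equals $\beta_j\zeta$, for one symmetric random variable $\zeta$. Since $\beta_j\ge0$, with probability one half it can only hurt the decoder. Hence it suffices to analyze the independent case and double the error probability.

The second is that decoding keeps making progress. Because the powers tile $[1,1+P]$, the power of the sections too weak to be detected is the length of an interval. Its expectation shows that $v$ can be lowered by a fixed amount at each step, until $v$ is near $1$.

\subsection{Performance of the algorithm}

We keep the threshold and the rate $\C^*$ of \cite[Sections VII-D and VII-E]{JB}. The threshold is
\begin{equation}\label{eq:tau}
\tau=\sqrt{2\log M}+a,\qquad
a=\frac{\frac32\log\log M+2\log\big(P(1+1/\C)/\pi^{1/4}\big)}{\sqrt{2\log M}},
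\end{equation}
where $a>0$ because $P>2\C$ and $M\ge2$. The rate is
\begin{equation}\label{eq:cstar}
\C^*=\frac{2\C\log M}{\tau^2(\gamma+\alpha)},\qquad
\gamma=1+\frac{\sqrt{2/\pi}}{\tau}+\frac1{2\tau^2},\qquad
\alpha=\frac{2}{(1+1/\C)\log M}.
\end{equation}
In the notation of \cite{JB}, $\tau^2/(2\log M)=(1+\delta_a)^2$ and $\gamma+\alpha=1+r^*/\log M$. As $M$ grows, $\C/\C^*-1$ is asymptotic to $\delta_M=1/\sqrt{\pi\log M}$.

\begin{prop}\label{prop:main}
Let $R<\C^*$. Put $\Delta=(\C^*-R)/\C^*$ and $m_0=P(1+1/\C)\log M$.
\begin{enumerate}[I)]
\item With a suitable schedule of at most $m_0$ steps, the adaptive successive decoder has section mistake rate at most
\[
\delta_{mis}=\frac1{2\C}\Big(\delta_M+\frac{5}{4\log M}+\frac{3\Delta}{4}\Big),
\]
outside an event of probability at most
\[
p_e=6m_0\exp\Big\{-\frac{L\Delta^2}{64\,\C P(1+P)}\Big\}.
\]
\item Suppose $\delta_{mis}<1$, and let $M\ge L$ be a prime power, so that Reed--Solomon codes of length $L$ are available. An outer Reed--Solomon code then gives block error probability at most $p_e$, at total rate at least $(1-\delta_{mis})R$.
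\end{enumerate}
\end{prop}

This contains \cite[Proposition 1]{JB}, including the constants specified in its proof. There the rate is written as $R=\C^*/(1+\kappa/\log M)$. Since $\Delta\le\kappa/\log M$, our $\delta_{mis}$ is at most the value
\[
\frac{3\kappa+5}{8\C\log M}+\frac{\delta_M}{2\C}
\]
stated there. The probability bound there is $\kappa_1\exp\{-\kappa_2L\min(\kappa_3\Delta^2,\kappa_4\Delta)\}$, with $\kappa_1$ polynomial in $M$, $\kappa_2=P/(2\C(1+P))$ and $\kappa_3\le1/(32P^2)$. Our exponent equals $\kappa_2L\Delta^2/(32P^2)$, which is at least as large.

\begin{cor}\label{cor:main}
Fix $0<R_{tot}<\C$ and let $\Delta_{tot}=(\C-R_{tot})/\C$. For all large $L$ there is a dictionary, of size polynomial in $n$, for which the composite code has rate at least $R_{tot}$, average power at most $P$, and block error probability at most $e^{-cL\Delta_{tot}^2}$. Here $c>0$ depends only on $P$.
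\end{cor}

\subsection{Related work}

The closest work is \cite{JB}; see also the account in \cite[Chapter 3]{VTB}. From it we take the decoder, the parameters \eqref{eq:tau} and \eqref{eq:cstar}, the three kinds of exceptional event, and the idea of a false alarm allowance quadratic in the progress per step. The proof in \cite{JB} finds conditional covariances by recursion, passes to a nearby product measure, and follows the iterates of an update function, which it studies through an integral approximation and its derivative. Here the covariance recursion is replaced by a projection identity (Lemma \ref{lem:geom}), the change of measure by a sign symmetry (equation \eqref{eq:half}), and the study of the update function by one inequality (Lemma \ref{lem:missed}).

Lemma \ref{lem:gauss} is not new, though we prove it in full. Treating the noise as an extra column and orthogonalizing the coefficient vectors is due to Barron and Cho \cite{BC,CB}, who obtained in this way the distribution of the statistics for a soft-decision decoder. It is a form of the Gaussian conditioning used in \cite{Bolt,BM}. Completing a degenerate Gaussian vector with auxiliary noise is also a known device; see Li and Wei \cite{LW}, where the added noise is bounded as an error term. We use only its sign, by a first-failure argument like the one behind L\'evy's maximal inequality.

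The soft-decision decoder of \cite{BC,CB} and approximate message passing \cite{RGV,RV} also achieve capacity. The error exponents obtained for them in \cite{CB,RV} are of order $L/(\log M)^{2T-1}$, with $T$ the number of iterations, so they do not yield the exponent of Proposition \ref{prop:main}.

Section \ref{sec:decoder} describes the decoder, and Section \ref{sec:analysis} finds the distribution of its statistics. Section \ref{sec:reliab} bounds the error probability for a general schedule. Section \ref{sec:rates} chooses the schedule and proves the results above. The appendices contain the proof of Lemma \ref{lem:gauss} and three standard tail bounds.

\section{The Decoder}\label{sec:decoder}

The algorithm is that of \cite[Section II]{JB}, with combined statistics and paced steps. It is tuned by a \emph{schedule}, consisting of deterministic quotas $0=q_0<q_1<\dots<q_m$ and variances $1+P=v_1>\dots>v_m>0$. The weights of combination are
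\[
\lambda_{i,k}=\sqrt{v_k\,(1/v_i-1/v_{i-1})},\qquad 1\le i\le k\le m,
\]
with $1/v_0=0$. They satisfy $\sum_{i\le k}\lambda_{i,k}^2=1$.

Start with $J_1=\{1,\dots,N\}$ and $G_1=Y$. Step $k$ is as follows.
\begin{itemize}
\item If $k\ge2$, let $G_k$ be the component of $-F_{k-1}$ orthogonal to $G_1,\dots,G_{k-1}$.
\item For $j\in J_k$, compute
\[
\Zcal_{k,j}=\frac{X_j^TG_k}{\|G_k\|},\qquad \Zcal^{comb}_{k,j}=\sum_{i\le k}\lambda_{i,k}\Zcal_{i,j}.
\]
\item Accept the terms $j\in J_k$ with $\Zcal_{k,j}^{comb}\ge\tau$, largest statistic first, until none is left or the next one would bring the total power accepted in steps $1,\dots,k$ above $q_k$.
\item With $\dec_k$ the set just accepted, put $F_k=\sum_{j\in\dec_k}\sqrt{P_j}X_j$ and $J_{k+1}=J_k\setminus\dec_k$. Halt if $k=m$ or $\dec_k$ is empty.
\end{itemize}

Let $\size_k$ be the total power accepted in the first $k$ steps. Always $\size_k\le q_k$. Moreover, no term has power above $\Pb$, so
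\begin{equation}\label{eq:pace}
\size_{k-1}+\sum_{j\in J_k}P_j1_{\{\Zcal_{k,j}^{comb}\ge\tau\}}\ge q_k
\quad\text{implies}\quad \size_k>q_k-\Pb .
\end{equation}

\section{Analysis}\label{sec:analysis}

Assume $m\le\min\{n,N\}$. Adjoin the noise to the dictionary as column $0$, forming the standard Gaussian matrix $A=[\varepsilon:X]$, and extend $\beta$ by $\beta_0=1$. Let $b_k\in\Rbb^{N+1}$ have entries $\sqrt{P_j}$ on $\dec_k$ and zero elsewhere. Then $Y=A\beta$ and $F_k=Ab_k$.

\subsection{Making the normals independent}

Let $h_1,h_2,\dots$ be the Gram--Schmidt orthonormalization of $\beta,-b_1,-b_2,\dots$. These last vectors are linearly independent while the decoder runs, because the $b_i$ have disjoint supports that avoid coordinate $0$. Let $\Pi_k$ be the orthogonal projection onto the span of $h_1,\dots,h_k$.

The unit vectors $g_k=G_k/\|G_k\|$ are then the Gram--Schmidt orthonormalization of $Ah_1,Ah_2,\dots$. The statistics $\Zcal_{k,j}$ are coordinates of $\Zcal_k=A^Tg_k$, and $h_k$ is a function of $\Zcal_1,\dots,\Zcal_{k-1}$. If the decoder halts early, continue the $h_k$ up to $k=m$ by orthonormalizing standard basis vectors, and define $g_k$ and $\Zcal_k$ from them in the same way.

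Let $W_1,\dots,W_m$ be independent $N(0,I_{N+1})$ vectors, independent of $A$. They are used only in the analysis.

\begin{lem}\label{lem:gauss}
For $k=1,\dots,m$,
\[
\Zcal_k+\Pi_kW_k=\chi_kh_k+\xi_k,
\]
where $\xi_1,\dots,\xi_m$ are independent $N(0,I_{N+1})$ vectors, $\chi_k\ge0$, and $\chi_k^2$ is chi-square with $n-k+1$ degrees of freedom.
\end{lem}

The proof is in Appendix \ref{app:gauss}. Put $\xi_{k,j}^{comb}=\sum_{i\le k}\lambda_{i,k}\xi_{i,j}$. For each $k$, these variables are independent standard normals as $j$ varies.

\subsection{The terms not yet accepted}

Suppose the decoder reaches step $k$. Let $d_k$ be the component of $\beta$ orthogonal to $b_1,\dots,b_{k-1}$, and let $D_k=\|d_k\|^2\ge1$. The $b_i$ are orthogonal to one another, so
\begin{equation}\label{eq:pyth}
D_1=1+P,\qquad D_i-D_{i+1}=\ip{\beta}{b_i}^2/\|b_i\|^2\quad\text{for } i<k.
\end{equation}
Set $1/D_0=0$.

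\begin{lem}\label{lem:geom}
For $j\in J_k$ and $w\in\Rbb^{N+1}$,
\[
(\Pi_kw)_j=\beta_j\,\frac{\ip{w}{d_k}}{D_k}
\qquad\text{and}\qquad
h_{k,j}=\beta_j\sqrt{\frac1{D_k}-\frac1{D_{k-1}}}\,.
\]
\end{lem}

\begin{proof}
The vectors $b_1,\dots,b_{k-1},d_k$ are an orthogonal basis for the range of $\Pi_k$, and their $j$th coordinates are $0,\dots,0,\beta_j$. This gives the first formula.

The second is clear for $k=1$, so let $k\ge2$. Taking $w$ to be the $j$th standard basis vector gives $\sum_{i\le k}h_{i,j}^2=\beta_j^2/D_k$. The same holds for $k-1$, since $J_k\subseteq J_{k-1}$, and subtraction gives the second formula up to sign. Finally, $h_k$ is a positive multiple of $\Pi_{k-1}b_{k-1}-b_{k-1}$, whose $j$th coordinate is $\beta_j\ip{b_{k-1}}{\beta}/D_{k-1}\ge0$.
\end{proof}

Apply the two lemmas at steps $1,\dots,k$ and combine with the weights $\lambda_{i,k}$. For every $j\in J_k$ this gives
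\begin{equation}\label{eq:key}
\Zcal_{k,j}^{comb}+\beta_j\zeta_k
=\xi_{k,j}^{comb}+\beta_j\sum_{i\le k}\lambda_{i,k}\,\chi_i\sqrt{\frac1{D_i}-\frac1{D_{i-1}}}\,,
\qquad
\zeta_k=\sum_{i\le k}\lambda_{i,k}\frac{\ip{W_i}{d_i}}{D_i}.
\end{equation}
The scalar $\zeta_k$ does not depend on $j$. The matrix $A$ determines the whole run of the decoder, and in particular the $d_i$. Hence, conditionally on $A$, the variable $\zeta_k$ is a centered normal with positive variance.

\section{Reliability of the Decoder}\label{sec:reliab}

A \emph{false alarm} is an accepted term of $\other$, and a \emph{failed detection} is a term of $\sent$ that is never accepted. Fix a number $n'$ with $0<n'\le n-m$. With $\Phi$ the standard normal distribution function, define
\[
\mu(v)=\sum_{\ell=1}^LP_{(\ell)}\,\Phi\Big(\tau-\sqrt{n'P_{(\ell)}/v}\Big),
\qquad f^*=PM\,\Phi(-\tau).
\]
If each statistic were $\beta_j\sqrt{n'/v}$ plus a standard normal, $\mu(v)$ would be the expected power of the sent terms below threshold, and $f^*$ would bound the expected power of the other terms above it.

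\begin{thm}\label{thm:reliab}
Let $\eta>0$ and $f\ge f^*$, and write $x_k=q_k-q_{k-1}-\Pb$. Suppose the schedule satisfies
\begin{align}
&x_k>f\quad\text{and}\quad v_k-v_{k+1}\le(x_k-f)^2/x_k &&\text{for }k<m,\label{eq:condv}\\
&q_k\le P-\mu(v_k)-\eta &&\text{for }k\le m.\label{eq:condq}
\end{align}
Then $\hat\delta_{mis}\le(P-q_m+\Pb+2mf)/(2\C)$, outside an event of probability at most
\begin{equation}\label{eq:prob}
2m\Big[e^{-(n-m-n')^2/(4n)}+e^{-2\eta^2/(P\Pb)}+e^{-(\sqrt f-\sqrt{f^*})^2/\Pb}\Big].
\end{equation}
\end{thm}

\begin{proof}
The hypotheses give $m<n$ and $(m-1)\Pb<P\le L\Pb$, so Section \ref{sec:analysis} applies. Let $\Gcal$ be the event that, for all $k\le m$,
\[
\chi_k^2\ge n',\qquad
\sum_{j\in\sent}P_j1_{\{\xi_{k,j}^{comb}+\beta_j\sqrt{n'/v_k}<\tau\}}\le\mu(v_k)+\eta,\qquad
\sum_{j\in\other}P_j1_{\{\xi_{k,j}^{comb}\ge\tau\}}\le f .
\]
Each of the two sums has independent summands, and $\sum_\ell P_{(\ell)}^2\le P\Pb$. By the tail bounds in Appendix \ref{app:tails}, $2\,\PP(\Gcal^c)$ is at most \eqref{eq:prob}.

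Call step $k$ \emph{successful} if it is carried out, $\size_k>q_k-\Pb$, and the false alarms in $\dec_k$ have power at most $f$. Let $S_k$ be the event that $k$ is the first step that is not successful. We claim that
\begin{equation}\label{eq:claim}
S_k\cap\{\zeta_k\le0\}\subseteq\Gcal^c .
\end{equation}

On $S_k$, each step $i<k$ has $\|b_i\|^2>x_i>f$ and $\ip{\beta}{b_i}\ge\|b_i\|^2-f$. In particular, the decoder reaches step $k$. Since $(x-f)^2/x$ increases for $x>f$, equations \eqref{eq:pyth} and \eqref{eq:condv} give $D_i-D_{i+1}\ge v_i-v_{i+1}$ for $i<k$. As $D_1=v_1$, it follows that $D_i\le v_i$ for $i\le k$, and so
\[
\frac1{D_i}-\frac1{D_{i-1}}=\frac{D_{i-1}-D_i}{D_{i-1}D_i}\ge\frac1{v_i}-\frac1{v_{i-1}}\qquad\text{for }2\le i\le k .
\]
Thus $1/D_i-1/D_{i-1}\ge\lambda_{i,k}^2/v_k$ for all $i\le k$.

Suppose in addition that $\zeta_k\le0$ and that $\Gcal$ holds. Then \eqref{eq:key} gives, for $j\in J_k$,
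\[
\Zcal_{k,j}^{comb}\ge\xi_{k,j}^{comb}+\beta_j\sqrt{n'/v_k},\qquad\text{with equality if }j\in\other .
\]
So the false alarms at step $k$ have power at most $f$. Also, the sent terms that were accepted earlier or are now above threshold have power at least $P-\mu(v_k)-\eta\ge q_k$. By \eqref{eq:pace}, step $k$ is successful. This contradiction proves \eqref{eq:claim}.

The events $S_k$ are disjoint and determined by $A$, and $\PP(\zeta_k\le0\mid A)=1/2$ on $S_k$. Therefore
\begin{equation}\label{eq:half}
\sum_{k=1}^m\PP(S_k)=2\sum_{k=1}^m\PP\big(S_k\cap\{\zeta_k\le0\}\big)\le2\,\PP(\Gcal^c).
\end{equation}

It remains to count mistakes when every step is successful. The false alarms then have total power at most $mf$, and the failed detections at most $P-q_m+\Pb+mf$. A section with an error contains one of each, and a section with an erasure contains at least one of either. Every term has power at least $2\C/L$ by \eqref{eq:power}, which gives the bound on $\hat\delta_{mis}$.
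\end{proof}

\noindent{\bf Remark:} In \cite{JB} the decoder also halts once $L$ terms have been accepted. The theorem holds with this rule too. At such a halt the failed detections are no more numerous than the false alarms, so $\hat\delta_{mis}\le2mf/(2\C)$ whenever all steps of the unhalted run are successful.

\section{Achievable Rates approaching Capacity}\label{sec:rates}

\subsection{Bounding the missed power}

\begin{lem}\label{lem:missed}
If $2\C n'/L\ge\rho\tau^2$ with $\rho\ge\gamma$, then for all $v>0$,
\[
1+\mu(v)\le\max\{\gamma,\;v-(\rho-\gamma)\}+\Pb .
\]
\end{lem}

\begin{proof}
Let $Z$ be a standard normal and $Z_+=\max\{Z,0\}$. Then $\mu(v)$ is the expected total power of the sections with $\sqrt{n'P_{(\ell)}/v}<\tau+Z$. By \eqref{eq:power} we have $n'P_{(\ell)}\ge\rho\tau^2u_\ell$, so each such section has $u_\ell<U$, where
\[
U=\max\{1,v/\rho\}\,(1+Z_+/\tau)^2 .
\]
The intervals $[u_\ell,u_{\ell-1}]$ of these sections lie in $[1,U+\Pb]$ and do not overlap. Hence $1+\mu(v)\le\E U+\Pb$. Since $\E Z_+=1/\sqrt{2\pi}$ and $\E Z_+^2=1/2$, we have $\E U=\gamma\max\{1,v/\rho\}$. Finally, $\gamma v/\rho\le v-(\rho-\gamma)$ when $v\ge\rho$.
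\end{proof}

\subsection{Choice of schedule and proof of Proposition \ref{prop:main}}

\begin{proof}[{\bf Proof of Proposition \ref{prop:main}}]
Write $p_e=6m_0e^{-t}$, where $t=\Delta^2/(32P\Pb)$. We may assume $t\ge1$, since otherwise $p_e>1$. We may also assume $\delta_{mis}<1$, since a decoder that takes no steps has $\hat\delta_{mis}=1$.

Put $\gap=\alpha+\Delta/2$. From $\tau^2\ge2\log M$ and $\alpha/2\le1/\log M$ we get
\begin{equation}\label{eq:budget}
P>2\C>2\C\delta_{mis}\ge\gamma-1+\gap/2+\Delta/2 .
\end{equation}

\emph{The schedule.} Let $y=2P/\gap$, so that $1<y\le m_0$. Take
\[
m=\lfloor y\rfloor,\qquad f=\frac{\gap^2}{8P}=\frac{\gap}{4y},\qquad \eta=\frac\Delta8,\qquad n'=\Big(1-\frac\Delta4\Big)n,
\]
and use equal steps:
\[
q_k=kp,\qquad v_k=1+P-(k-1)(p-\Pb-2f),\qquad\text{where }\ mp=1+P-\gamma-\Delta/4 .
\]
These choices satisfy
\begin{equation}\label{eq:three}
m\Pb\le\Delta/8,\qquad 2mf\le\gap/2,\qquad p+2(m-1)f\le\gap .
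\end{equation}
The first holds because $m\Pb\le4P\Pb/\Delta=\Delta/(8t)$, and the second because $m\le y$. In the third, $p\le P/m$ bounds the left side by $(\gap/2)\,[\,y/m+(m-1)/y\,]$, and the bracket is at most $2$ because $(y-m)^2\le m$.

\emph{Conditions \eqref{eq:condv} and \eqref{eq:condq}.} By \eqref{eq:budget} and \eqref{eq:three}, $mp>m\Pb+2mf$. So the $v_k$ decrease, and they exceed $1+P-mp>0$. Also $x_k=p-\Pb>2f$ and $v_k-v_{k+1}=x_k-2f\le(x_k-f)^2/x_k$, which is \eqref{eq:condv}.

Since $R=(1-\Delta)\C^*$, equation \eqref{eq:cstar} gives
\begin{equation}\label{eq:n}
2\C n/L=\tau^2(\gamma+\alpha)/(1-\Delta).
\end{equation}
As $(1-\Delta/4)/(1-\Delta)\ge1+3\Delta/4$, Lemma \ref{lem:missed} applies with $\rho=\gamma+\alpha+3\Delta/4=\gamma+\gap+\Delta/4$. Using \eqref{eq:three}, for $k\le m$ we obtain
\begin{align}
P-\mu(v_k)-\eta
&\ge\min\big\{1+P-\gamma-\Pb-\Delta/8,\ \ q_{k-1}+\gap-2(k-1)f+\Delta/8-k\Pb\big\}\nonumber\\
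&\ge\min\{mp,\ q_{k-1}+p\}.\label{eq:progress}
\end{align}
The right side is $q_k$, which proves \eqref{eq:condq}.

\emph{The exponents.} We check that each exponential in \eqref{eq:prob} is at most $e^{-t}$. For the first, \eqref{eq:budget} gives
\[
P\tau^2\ge2\C\delta_{mis}\cdot2\log M\ge2\sqrt{(\log M)/\pi}+5/2>3,
\]
and \eqref{eq:n} gives $n\Pb\ge(1+P)\tau^2$. So both $n\Pb$ and $nP\Pb$ exceed $3$. Hence $m/n\le\Delta/24$ by \eqref{eq:three}, which gives $n'<n-m$ and
\[
\frac{(n-m-n')^2}{4n}\ge\frac n4\Big(\frac{5\Delta}{24}\Big)^2\ge\frac{n\Delta^2}{96}\ge t .
\]
For the second, $2\eta^2/(P\Pb)=t$. For the third, the bound $\Phi(-\tau)\le e^{-\tau^2/2}/(\tau\sqrt{2\pi})$ and \eqref{eq:tau} give
\[
f^*\le\frac{P\,e^{-a\sqrt{2\log M}}}{2\sqrt{\pi\log M}}=\frac{\alpha^2}{8P}\le f,
\qquad\text{so}\qquad
\frac{(\sqrt f-\sqrt{f^*})^2}{\Pb}\ge\frac{(\gap-\alpha)^2}{8P\Pb}=t .
\]

\emph{Conclusion.} By Theorem \ref{thm:reliab}, \eqref{eq:three} and \eqref{eq:budget}, outside an event of probability at most $6me^{-t}\le p_e$,
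\[
2\C\hat\delta_{mis}\le(\gamma-1+\Delta/4)+\Delta/8+\gap/2<2\C\delta_{mis}.
\]
This proves Part I.

For Part II, let $M$ be a prime power and $1\le K\le L\le M$. The Reed--Solomon code of length $L$ and dimension $K$, over an alphabet of size $M$, corrects every pattern with $2\cdot\#\text{errors}+\#\text{erasures}\le L-K$ \cite{MS}. As in \cite{JBls}, let its symbols select the terms sent, and take $K=L-\lfloor L\delta_{mis}\rfloor$.
\end{proof}

\noindent{\bf Remark:} The schedule in \cite{JB} is defined recursively, by taking equality in the non-strict inequalities of \eqref{eq:condv} and \eqref{eq:condq}. With $f$, $\eta$ and $n'$ as above, that rule works as well. It keeps $v_k\le1+P-q_{k-1}+(k-1)(\Pb+2f)$, which is all that \eqref{eq:progress} uses. So its quotas rise by at least $p$ per step until they reach $mp$, and Theorem \ref{thm:reliab} applies to the schedule stopped there.

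\begin{proof}[{\bf Proof of Corollary \ref{cor:main}}]
Let $M$ be the power of two in $[L,2L)$, put $\Delta_0=\Delta_{tot}/(1+1/\C)$, and take $n=\lceil L\log M/((1-\Delta_0)\C^*)\rceil$. Then $N=O(n^2)$. As $L\to\infty$ we have $\C^*\to\C$, $\Delta\to\Delta_0$ and $\delta_{mis}\to3\Delta_0/(8\C)<1$. Hence
\[
(1-\delta_{mis})R\to\Big(1-\frac{3\Delta_0}{8\C}\Big)(1-\Delta_0)\,\C>R_{tot},
\qquad
\frac1L\log\frac1{p_e}\to\frac{\C\,\Delta_{tot}^2}{64(1+\C)^2P(1+P)} .
\]
By Markov's inequality, applied to each quantity, some dictionary has average power at most $(1+1/L)P$ and average block error probability at most $(L+2)p_e$. Designing the code for power $P/(1+1/L)$ meets the power constraint and leaves both limits unchanged.
\end{proof}

\section{Discussion}

The proof separates the probabilistic part of the problem from the power allocation. Theorem \ref{thm:reliab} uses the allocation only through the bounds $2\C/L\le P_{(\ell)}\le\Pb$, while the exponential form enters only in Lemma \ref{lem:missed}. That lemma also accounts for the constant in $\delta_M$, since $1/\sqrt{\pi\log M}$ is the leading term of $\E(1+Z_+/\tau)^2-1$.

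The factor $2$ in \eqref{eq:half} takes the place of the factor $e^{m\C}$ that the change of measure costs in \cite{JB}. It is available because the success of a step is monotone in the statistics of the sent terms, and because the auxiliary noise moves all of those statistics in the same direction.

\appendices

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

We use one fact: the projections of a standard Gaussian vector or matrix onto fixed orthogonal subspaces are independent, and each is standard Gaussian on its subspace.

Let $\Gamma_k$ be the projection onto the span of $g_1,\dots,g_k$, with $\Gamma_0=0$ and $\Pi_0=0$, and put $A_k=(I-\Gamma_k)A(I-\Pi_k)$. Since $A$ maps the range of $\Pi_k$ into the range of $\Gamma_k$, we also have $A_k=(I-\Gamma_k)A$. Define $\chi_k=\|A_{k-1}h_k\|$, so that $A_{k-1}h_k=\chi_kg_k$. Let $\Fcal_k$ be generated by $g_i,\chi_i,\Zcal_i,W_i$ for $i\le k$.

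We show by induction that, given $\Fcal_k$, the matrix $A_k$ is distributed as $(I-\Gamma_k)\tilde A(I-\Pi_k)$, where $\tilde A$ is an independent standard Gaussian matrix. This is trivial for $k=0$.

Assume it for $k-1$ and condition on $\Fcal_{k-1}$, which fixes $h_k$. The vector $A_{k-1}h_k$ and the matrix $B=A_{k-1}(I-\Pi_k)$ are independent. The vector is standard Gaussian on a space of dimension $n-k+1$, which gives the law of $\chi_k$.

Now condition also on this vector, which fixes $g_k$ and $\chi_k$. Then $B^Tg_k$ and $(I-g_kg_k^T)B=A_k$ are independent. The former is $N(0,I-\Pi_k)$, and the latter has the law claimed. Since $A_{k-1}=\chi_kg_kh_k^T+B$,
\[
\Zcal_k=A_{k-1}^Tg_k=\chi_kh_k+B^Tg_k .
\]
So conditioning further on $\Zcal_k$ and $W_k$ does not change the law of $A_k$, which completes the induction.

Finally, $\xi_k=B^Tg_k+\Pi_kW_k$ is $\Fcal_k$-measurable and is $N(0,I)$ given $\Fcal_{k-1}$. Hence $\xi_1,\dots,\xi_m$ are independent standard Gaussian vectors. \qed

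\section{Tail bounds}\label{app:tails}

If $\chi^2$ is chi-square with $r$ degrees of freedom and $s\ge0$, then $\PP(\chi^2\le r-s)\le e^{-s^2/(4r)}$ \cite[Lemma 1]{LM}.

Let $T=\sum_jT_j$, with independent $T_j\in[0,c_j]$. Hoeffding's inequality \cite{H} states that $\PP(T\ge\E T+\eta)\le\exp\{-2\eta^2/\sum_jc_j^2\}$ for $\eta>0$.

If moreover all $c_j\le c$ and $\E T\le f^*\le f$, with $f^*>0$, then
\[
\PP(T\ge f)\le e^{-(\sqrt f-\sqrt{f^*})^2/c}.
\]
Indeed, for $s\ge0$ convexity gives $\E e^{sT_j/c}\le1+(e^s-1)\E T_j/c$, so $\PP(T\ge f)\le\exp\{-[sf-(e^s-1)f^*]/c\}$. Take $e^s=\sqrt{f/f^*}$ and use $s\ge1-e^{-s}$.

\end{document}
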